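# Every linear feedback shift register can be joined into a de Bruijn cycle by a small circuit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cycle joining turns a binary linear feedback shift register (LFSR) of length $n$ into a generator of a de Bruijn sequence. For an arbitrary characteristic polynomial, the known methods need, in the worst case, exponential memory or exponential time per bit. We prove that every nonsingular LFSR can be joined so that the resulting feedback function has a Boolean circuit of size $n^{O(\log n)}$. The size is $n^{O(1)}$ unless the period of the register is divisible by a Wieferich prime other than the two known ones. Repeated and non-primitive factors are allowed.

## 1. Introduction

Let $f\in\mathbb F_2[x]$ have degree $n\ge1$, with $f(0)=1$. The LFSR with characteristic polynomial $f$ splits $\mathbb F_2^n$ into $\psi$ cycles, the longest of length $\operatorname{ord}f$. Two states form a *conjugate pair* if they differ only in the first bit. The *adjacency graph* $G(f)$ has the cycles as vertices and the conjugate pairs as edges.

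Given a spanning tree $T$ of $G(f)$, complement the linear feedback on the states belonging to the edges of $T$. The resulting function $F_T$ generates a de Bruijn sequence of order $n$. This is the cycle joining method. The circuit size of $F_T$ controls both the memory of the generator and its worst-case time per bit.

### Previous results

Chang, Ezerman, Ling and Wang [3] describe the conjugate pairs between any two cycles when $f$ is squarefree, and use this to build all of $G(f)$. Their method is practical up to $n\approx20$. They advise against repeated factors because of the cost, and their first open problem is to reach larger $n$. The other relevant results are as follows.

* Li and Lin [14] reduce the determination of $G(f)$ to coprime factors of $f$. Chang et al. [4] find connected spanning subgraphs using Zech logarithms. These methods list a conjugate pair for each of the $\psi-1$ tree edges.
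* Li et al. [12] treat $f=(x+1)p_1\cdots p_k$, with the $p_i$ primitive of increasing, pairwise coprime degrees. They use memory $O(2^kkn)$ and time $O(2^{n-\deg p_k}kn)$.
* Jansen, Franx and Boekee [10] (see also [13]) join any register with $O(n)$ memory, but may traverse a whole cycle to produce one bit. Linear-time rules are known for special registers with short cycles [8, 17].
* The number of spanning trees of $G(f)$ follows from a formula of Coppersmith, Rhoades and VanderKam [6].

To my knowledge, the best bound on the circuit size of some $F_T$ for general $f$ has therefore been
$$n^{O(1)}\min(\psi,\operatorname{ord}f).$$
The minimum has order $2^{n/2}$ already for a product of two primitive polynomials of degree $n/2$, or for an irreducible polynomial of order $2^{n/2}+1$. General local algorithms for spanning trees do not remove the exponential cost: they use on the order of $\sqrt\psi$ probes on a $\psi$-vertex expander [15].

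### New results

Write $f=\prod p_i^{b_i}$ with the $p_i$ distinct and irreducible. Let $p_i$ have degree $m_i$, order $e_i$ and *index* $t_i=(2^{m_i}-1)/e_i$. Put $t(f)=\max t_i$. Let $w(f)$ be the largest prime $\ell>n$ dividing some $\gcd(e_i,t_i)$, and let $w(f)=1$ if there is none.

We will see that any such $\ell$ is a *Wieferich prime*, meaning $\ell^2\mid 2^{\ell-1}-1$. The only known Wieferich primes are $1093$ and $3511$, and there is no other below $6.7\cdot10^{15}$ [7]. All implied constants in this paper are absolute.

**Theorem 1.** For every $f$, the graph $G(f)$ has a spanning tree $T$ such that $F_T$ has a Boolean circuit of size
$$n^{O(1)}\cdot\min\{w(f),\,n^{O(\log n)}\}.$$
In particular the size is always $n^{O(\log n)}$. It is $n^{O(1)}$ in each of the following cases:

1. $f$ is any product of primitive polynomials, with arbitrary degrees and multiplicities.
2. $\operatorname{ord}f$ has no Wieferich prime factor other than $1093$ and $3511$.
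3. $w(f)\le n^2$, which holds for all but a fraction $2/n$ of the polynomials $f$ of degree $n$.

**Theorem 2.** Given $f$ and the prime factorizations of the numbers $2^{m_i}-1$, a Las Vegas algorithm constructs such a circuit in expected time $t(f)\,n^{O(\log n)}$. This is $n^{O(\log n)}$ for every product of primitive polynomials, and for all but a fraction $O(1/\log n)$ of all $f$.

The paper [3] also samples a uniformly random spanning tree, after building $G(f)$. Our tools do this in time close to the output length.

**Theorem 3.** From the same input, an exactly uniform spanning tree of $G(f)$ can be listed in expected time $\psi\,n^{O(\log n)}$.

These are asymptotic results. The polynomial exponents are large, and I make no claim of practicality. The factor $t(f)$ in Theorem 2 can be exponential, although the circuit produced is small.

### Method

Section 2 computes canonical representatives of cycles. Section 3 adds the irreducible factors of $f$ one at a time, reducing each step to a problem in a single finite field. Section 4 solves that problem. There, every cycle chooses a parent pseudorandomly. We show that these choices close only polynomially many loops, so a short table can repair them. Overriding a hash function on successively sparser sets is an idea used for random mappings by Chen, Jin, Williams and Wu [5]. The additional difficulty here is that every pointer must follow an edge of a given graph.

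## 2. Selectors and canonical representatives

For $g\mid f$ put $R_g=\mathbb F_2[x]/(g)$. Let $\pi(a)$ be the constant coefficient of the reduced representative of $a\in R_f$. The linear map
$$a\mapsto(\pi(a),\pi(xa),\dots,\pi(x^{n-1}a))$$
turns multiplication by $x$ into the LFSR step and sends $1$ to $(1,0,\dots,0)$. It is bijective, because the successors of that state span $\mathbb F_2^n$.

So states are elements of $R_f$, cycles are orbits $[a]$ of $H=\langle x\rangle\subseteq R_f^\times$, and conjugate pairs are the sets $\{a,a+1\}$. For irreducible $f$ this description is in [9]. The group $H$ acts on every $R_g$.

Let $|a|$ be the number of nonzero coefficients of $a\in R_g$. If $a\ne0$ has lowest monomial $x^j$, then
$$|x^{-j}a+1|=|a|-1. \tag{1}$$
Thus each cycle has a path of length at most $n$ to $[0]$, computable in polynomial time.

A *selector* for $g$ assigns to each nonzero cycle $C\subseteq R_g$ a state $\sigma(C)\in C$, in such a way that iterating $C\mapsto[\sigma(C)+1]$ always reaches $[0]$. A circuit *computes* $\sigma$ if it maps every $a\neq0$ to $\sigma([a])$.

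For a selector for $f$, the pairs $\{\sigma(C),\sigma(C)+1\}$ form a spanning tree $T$. To evaluate $F_T$ at $a$, we only need to test whether $a$ or $a+1$ is selected. It therefore suffices to construct a selector.

We use the theorem of Kleinjung and Wesolowski [11]: discrete logarithms in $\mathbb F_{2^m}^\times$ can be computed in expected time $m^{O(\log m)}$.

**Lemma 4.** There is a map $\kappa:R_f\to H$ such that $\kappa(a)a$ depends only on $[a]$, and $\kappa$ has a circuit of size $n^{O(1)}\min\{w(f),n^{O(\log n)}\}$.

*Proof.* Put $\kappa(0)=1$ and let $a\ne0$. Let $\alpha_i$ be the image of $x$ in the field $F_i=R_{p_i}$. For an element or a subgroup of a finite cyclic group, a subscript $\ell$ denotes its $\ell$-primary component. We have $|H|=2^\nu\operatorname{lcm}(e_i)$, where $2^\nu<2n$ is the least power of two that is at least $\max b_i$.

Let $I(a)=\{i:p_i^{b_i}\nmid a\}$. For $i\in I(a)$, divide $a$ by the largest power of $p_i$ dividing it, and reduce modulo $p_i$. Call the result $\lambda_i(a)\in F_i^\times$. For $y\in H$ we have $I(ya)=I(a)$ and $\lambda_i(ya)=y(\alpha_i)\lambda_i(a)$.

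Fix one of the at most $n$ odd primes $\ell$ dividing $|H|$. Take the first $i\in I(a)$ that maximizes the valuation $v_\ell(e_i)$, and put $z=\lambda_i(a)_\ell$. We compute $\kappa_\ell(a)\in H_\ell$ such that $\kappa_\ell(a)(\alpha_i)\,z$ depends only on $i$ and the coset $z\langle\alpha_i\rangle_\ell$. If $\ell\nmid e_i$, take $\kappa_\ell(a)=1$. Otherwise there are two cases.

*Case A: $\ell\le n$, or $\ell\mid\gcd(e_j,t_j)$ for some $j$.* Compute the logarithms of $z$ and $(\alpha_i)_\ell$ to a fixed generator of $(F_i^\times)_\ell$. By modular arithmetic, find a power of $x_\ell$ that moves $z$ to the element of its coset with the least logarithm.

The Pohlig–Hellman method reduces each logarithm to at most $n$ logarithms in the subgroup of order $\ell$. These can be read from a table with $\ell\le\max(n,w(f))$ entries. Alternatively, run the algorithm of [11] $n+1$ times, stopping each run at twice its expected time bound and checking the answers. With probability at least $1/2$, one choice of the coins works for all inputs. Fixing the coins gives a circuit of size $n^{O(\log n)}$.

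*Case B: all other $\ell$.* Let $o$ be the order of $2$ modulo $\ell$. If $\ell\mid e_j$, then $o\mid m_j$, and since $\ell>n$,
$$v_\ell(2^{m_j}-1)=v_\ell(2^o-1)+v_\ell(m_j/o)=v_\ell(2^o-1). \tag{2}$$
As $\ell\nmid t_j$, this is also $v_\ell(e_j)$. So for every $j$ with $\ell\mid e_j$, the map $H_\ell\to(F_j^\times)_\ell$ is an isomorphism, and its image lies in the subfield of order $2^o$. Let $\kappa_\ell(a)$ be the unique $h\in H_\ell$ with $h(\alpha_i)=z^{-1}$.

To compute $h$, store isomorphisms $\iota_{ij}$ between these subfields, which are $\mathbb F_2$-linear maps. Also store integers $d_{ij}$ with $\iota_{ij}((\alpha_i)_\ell)^{d_{ij}}=(\alpha_j)_\ell$. Then $h(\alpha_j)=\iota_{ij}(z^{-1})^{d_{ij}}$ if $\ell\mid e_j$, and $h(\alpha_j)=1$ otherwise. The Chinese remainder theorem gives $h'\in R_f$ with these residues. Since $(h'/h)^{2^\nu}=1$, we recover $h$ by raising $h'$ to an exponent that is $0$ modulo $2^\nu$ and $1$ modulo $|H_\ell|$.

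Now let $y\in H$. In all cases, $u=\kappa_\ell(ya)y_\ell\kappa_\ell(a)^{-1}\in H_\ell$ satisfies $u(\alpha_i)=1$. By the choice of $i$, we get $u(\alpha_j)=1$ for all $j\in I(a)$. The kernel of $R_{p_j^{b_j}}^\times\to F_j^\times$ is a $2$-group and $u$ has odd order, so $ua=a$.

Hence $\kappa'=\prod_{\ell\text{ odd}}\kappa_\ell$ satisfies $\kappa'(ya)\,ya=y_2\,\kappa'(a)\,a$. Finally, try the fewer than $2n$ elements $h\in H_2$, and let $\kappa(a)=h\kappa'(a)$, where $h$ makes $h\kappa'(a)a$ lexicographically least. ∎

Equation (2) holds for every prime $\ell>n$ dividing $e_j$. If also $\ell\mid t_j$, it gives $\ell^2\mid2^o-1$. So $\ell$ is a Wieferich prime, as claimed in the introduction.

Call a circuit *small* if it has $n^{O(1)}$ gates, each a Boolean gate or a copy of $\kappa$. Multiplication by $f/g$ embeds $R_g$ in $R_f$, compatibly with the action of $H$. Small circuits can therefore perform the following operations in every $R_g$.

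* From any state of a cycle $C$, compute a canonical representative $C^\circ$.
* Test whether $[a]=[a']$, and if so find $h\in H$ with $ha=a'$.
* Given $g'\mid g$, a cycle $C\subseteq R_g$, and a state $u$ in the reduction of $C$ modulo $g'$, compute a state $\operatorname{lift}(C,u)\in C$ that reduces to $u$ and depends only on $C$ and $u$. To do this, find $h$ carrying $C^\circ\bmod g'$ to $u$, and output $hC^\circ$.

## 3. Reduction to one field

Let $p$ be an irreducible factor of $f$. Put $F=R_p$ and $\alpha=x\bmod p$. Consider an affine map
$$\rho(b)=\beta b+c,\qquad \beta\in\langle\alpha\rangle,\quad c\in F^\times.$$
Call its orbits *blocks*, and write $B(b)$ for the block containing $b$.

**Proposition 5.** Suppose a small circuit computes a canonical representative $B^\circ$ from any element of a block $B$. Then small circuits compute choices $\sigma_*(C)\in C$ for the nonzero cycles of $F$, and $\omega(B)\in B$ for the blocks, such that iterating
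$$N(C)=\big[\omega(B(\sigma_*(C)))\big]$$
always reaches $[0]$.

We prove this in Section 4. First we deduce the size bound in Theorem 1.

**Lemma 6.** Let $gp\mid f$ with $p$ irreducible, and let $\sigma_g$ be a selector for $g$. Then some selector for $gp$ is computed by a small circuit with one additional call to $\sigma_g$. The cases $g=1$ and $p\mid g$ are allowed.

*Proof.* A bar denotes reduction $R_{gp}\to R_g$. Its kernel is $\{gb:b\in F\}$. We say that a cycle $Z$ lies *over* $\bar Z$.

By (1), there is a simple path $D_0=[0],D_1,\dots,D_r=[g]$ in $G(gp)$ with $r\le n$. Choose $s_i\in D_i$ with $s_i+1\in D_{i-1}$. Since $0$ and $g$ have the same reduction, there is a least $k\ge1$ such that reduction is not injective on $D_0\cup\dots\cup D_k$. Put $Y=D_0\cup\dots\cup D_{k-1}$.

A state that reduces into $\bar Y$ has a unique expression $y+gb$ with $y\in Y$ and $b\in F$. Call $[b]$ its *label*. The label is constant on cycles, because $x(y+gb)=xy+g\alpha b$.

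We define $\rho$ in two cases.

*Case I: $\bar s_k\in\bar Y$.* Write $s_k=y+gc$ with $y\in Y$. Here $c\neq0$, since $s_k\notin Y$. Put $\rho(b)=b+c$. Blocks have two elements, so representatives are easy to compute.

*Case II: $\bar s_k\notin\bar Y$.* Then $\bar D_k$ is disjoint from $\bar Y$, so reduction is not injective on $D_k$. With $j=|\bar D_k|$, we get $x^js_k=s_k+gc$ for some $c\ne0$. Put $\rho(b)=\alpha^jb+c$, so that
$$x^j(s_k+gb)=s_k+g\rho(b).$$
The stabilizer of $\bar s_k$ in $H$ is $\langle x^j\rangle$. Hence $B(b)\mapsto[s_k+gb]$ is a bijection from the blocks to the cycles over $\bar D_k$. The state $\operatorname{lift}([s_k+gb],\bar s_k)$ supplies a representative of $B(b)$.

Take $\sigma_*,\omega,N$ from Proposition 5. For $1\le i<k$, fix $h_i\in H$ with $h_i(s_{i+1}+1)=s_i$. For each nonzero label $C$, define
$$z_k=s_k+g\sigma_*(C),\qquad z_i=h_i(z_{i+1}+1)\quad(i=k-1,\dots,1).$$
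For $0\le i<k$, the cycle $E_i(C)=[z_{i+1}+1]$ lies over $\bar D_i$ and has label $C$. It contains $z_i$ when $i\geq1$. Also, $E_0(C)$ is the only cycle over $[0]$ with label $C$.

Define $\sigma$ on the nonzero cycles by four rules.

1. $\sigma(E_i(C))=z_{i+1}+1$.
2. Any other cycle $Z$ over $\bar D_i$, with $1\le i<k$, selects $\operatorname{lift}(Z,\bar s_i)$.
3. In Case II, the cycle over $\bar D_k$ corresponding to a block $B$ selects $s_k+g\omega(B)$.
4. Every remaining cycle $Z$ selects $\operatorname{lift}(Z,\sigma_g(\bar Z))$.

Follow the pointers $Z\mapsto[\sigma(Z)+1]$. Rule 4 projects to the pointers of $\sigma_g$, so it cannot apply forever. Rule 3 leads to a labelled cycle, with label $[\omega(B)]$. Thus we always reach a labelled cycle.

Rule 2 keeps the label and moves from a cycle over $\bar D_i$ to one over $\bar D_{i-1}$. If the label is $[0]$, we therefore reach the zero cycle. If the label is $C\ne[0]$, we reach some $E_i(C)$, and rule 1 then takes us to $[z_k]$.

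In Case II, the next step reaches label $N(C)$. In Case I, $z_k$ itself has label $[\sigma_*(C)+c]$. This equals $N(C)$, because the block is $\{\sigma_*(C),\sigma_*(C)+c\}$ and $N(C)\ne C$. In both cases the labels follow $N$, so they reach $[0]$. Hence $\sigma$ is a selector.

The operations of Section 2 determine which rule applies and evaluate it. Only rule 4 calls $\sigma_g$, and it does so once. ∎

Start with the empty selector for $g=1$ and apply Lemma 6 at most $n$ times. Each step calls the previous selector only once, so the sizes add. With Lemma 4, this proves the size bound in Theorem 1, given Proposition 5. Cases 1 and 2 of the theorem follow. The proportion in case 3 is proved in Section 5.

## 4. Proof of Proposition 5

Let $p$ have degree $m\le n$, order $e$ and index $t$. Thus $F$ has $t<2^n$ nonzero cycles, all of size $e$.

Let $d$ be the order of $\rho$. If $\beta=1$, then $d=2$. Otherwise $\rho$ multiplies by $\beta$ about the nonzero fixed point $c/(1+\beta)$, and $d\mid e$. In both cases,
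$$\rho^i(b)=\beta^i(b+c_i)\quad\text{with }c_i\ne0\qquad(0<i<d). \tag{3}$$

We use the following parameters:
$$K=100n,\qquad L=(n+1)(n^2+1),\qquad M=1+(n+1)(L-1),$$
$$\eta=(10KLM)^{-2},\qquad \Lambda=26MKL^2,\qquad \theta=1-1/d\ge1/2.$$

### 4.1 Short cycles, and the repair of loops

Put $\|b\|=|b/c_1|$. By (1), every $b\ne0$ has some $b'\in[b]$ with
$$\|b'+c_1\|=\|b\|-1,\qquad [\rho(b')]=[b'+c_1]. \tag{4}$$

If $e\le2/\eta$, we search cycles and blocks exhaustively, in the manner of [10]. Put $\|C\|=\min_{b\in C}\|b\|$. Let $\sigma_*(C)$ be the first $b\in C$ with $\|[\rho(b)]\|<\|C\|$. Let $\omega(B)$ be the first $b\in B$ minimizing $\|[b]\|$. Then $N$ decreases $\|\cdot\|$, and both circuits have polynomial size.

From now on assume $e>2/\eta$. In particular $\alpha\ne1$, $d\le e$ and $n\ge20$.

A *loop* of a partial map means a periodic orbit. It suffices to find small circuits for $\sigma_*$ and $\omega$ such that $N$, defined on the nonzero cycles, has $n^{O(1)}$ loops.

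To see this, form the bipartite graph in which a cycle and a block are adjacent when they intersect. By (4), each cycle has a path of length at most $2n$ to $[0]$. Take such a path from one cycle of each loop, and take a spanning tree of their union, rooted at $[0]$. At each non-root vertex of this tree, redefine $\sigma_*$ or $\omega$ to be an element shared with its parent. Every trajectory now enters the tree and follows it to $[0]$. The changes fit in a table of polynomial size.

### 4.2 A rapidly mixing chain

For cycles $C,C'$ and a block $B$, put
$$A(C,B)=\frac{|C\cap B|}{|C|},\qquad P(C,C')=\Pr_{b\in C,\ 0<i<d}[\rho^i(b)\in C'].$$
Call a cycle *light* if all entries in its rows of $A$ and $P$ are at most $\eta$, and *heavy* otherwise. The zero cycle is heavy.

**Lemma 7.**

(a) At most $8/\eta^2$ nonzero cycles are heavy.

(b) For $j\ge n^2$, all entries of $P^j$ and $P^jA$ are at most $2/t$.

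*Proof.* (a) Fix $i$, and let $u(C,C')$ be the number of $b\in C$ with $b+c_i\in C'$. The sum $\sum u(u-1)$ counts ordered pairs of distinct elements $b,hb$ satisfying $hb+c_i=h'(b+c_i)$ for some $h,h'\in\langle\alpha\rangle$. We cannot have $h=h'$, since that forces $h=1$. So each pair $(h,h')$ gives at most one $b$, and the sum is at most $e^2$.

It follows that $\sum_{C\ne[0],C'}(u/e-1/e)_+^2\le1$. Averaging over $i$ and using convexity gives
$$\sum_{C\ne[0],\,C'}(P(C,C')-1/e)_+^2\le1.$$
The same inequality holds for $A$. Indeed, an ordered pair of distinct elements in the same cycle and the same block solves $hb=\beta^i(b+c_i)$, which has at most one solution for each of the at most $e^2$ pairs $(h,i)$. An entry exceeding $\eta$ contributes more than $\eta^2/4$ to one of these two sums. This proves (a).

(b) By (3), $P$ is the projection to cycles of the walk $b\mapsto b+hc_i$ on $F$, with $h\in\langle\alpha\rangle$ and $i$ uniform. Each nontrivial Fourier coefficient of a step is an average of numbers
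$$\frac1e\sum_{j=0}^{e-1}(-1)^{\operatorname{Tr}(z\alpha^j)},\qquad z\ne0.$$
The sequence $\operatorname{Tr}(z\alpha^j)$ has no $m+1$ equal consecutive terms. Otherwise $\operatorname{Tr}(z(1+\alpha)\alpha^j)$ would vanish for $m$ consecutive $j$, forcing $z(1+\alpha)=0$.

So these coefficients have absolute value at most $1-2/(m+1)\le1-1/n$. After $j\ge n^2$ steps, Fourier inversion shows that every point has probability at most $2\cdot2^{-m}$. Hence $P^j(C,C')\le2|C'|/2^m$, and consequently $(P^jA)(C,B)\le2|B|/2^m$. Both are at most $2e/2^m\le2/t$. ∎

### 4.3 Colouring the cycles

We use random functions with polynomially bounded independence. Their inputs have $O(n)$ bits, and their values are exactly uniform on a set of size $2^{O(n)}$. Such functions have polynomial-size circuits. For each prime factor $\ell$ of the size of the range, counted with multiplicity, evaluate a random polynomial over a sufficiently large field of characteristic $\ell$ and keep one coordinate. Then combine these digits in mixed radix. We apply these functions to canonical representatives.

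The $M$ *colours* are the symbol $*$ and the pairs $(k,i)$ with $0\le k\le n$ and $0<i<L$. We also write $(k,0)=(k,L)=*$. Choose, independently of each other:

* $KL$-wise independent uniform colours $\chi(C)$ for the cycles;
* $KL$-wise independent uniform exponents $j_B\in\mathbb Z/d$, and put $\omega(B)=\rho^{j_B}(B^\circ)$.

Define
$$P_\omega(C,C')=\sum_BA(C,B)\,\mathbf 1[\omega(B)\in C'],\qquad q(C,\gamma)=\sum_{\chi(C')=\gamma}P_\omega(C,C').$$
For $b\in B$, the element $\omega(B)$ is distributed as $\rho^i(b)$ with $i$ uniform in $\mathbb Z/d$. Therefore
$$\mathbb E\,P_\omega(C,C')=\theta P(C,C')\qquad(C'\neq C). \tag{5}$$

For light cycles $C_0,C_L$, define
$$X_k(C_0,C_L)=\sum\ \prod_{i=1}^L\frac M\theta\,P_\omega(C_{i-1},C_i)\,\mathbf 1[\chi(C_i)=(k,i)],$$
where the sum is over light $C_1,\dots,C_{L-1}$ with $C_1\ne C_0$. The next lemma says that a walk forced through the colours $(k,1),\dots,(k,L)$ still spreads out.

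**Lemma 8.** With probability at least $0.9$, both of the following hold.

(a) $q(C,\gamma)\ge(1-1/L)\theta/M$ for every light $C$ and every $\gamma\ne\chi(C)$.

(b) $X_k(C_0,C_L)\le\Lambda/t$ for every $k$ and all light $C_0,C_L$.

*Proof.* (a) We use the following inequality of Bellare and Rompel [2]. If $K\ge4$ is even, a sum of $K$-wise independent $[0,1]$-valued variables with total mean $\mu$ deviates from $\mu$ by at least $s$ with probability at most $8((K\mu+K^2)/s^2)^{K/2}$.

Put $\delta=1/(4LM)$. By rescaling, a sum of $K$-wise independent $[0,\eta]$-valued variables with total mean at most $1$ deviates by $\delta$ with probability at most
$$8\big((K\eta+K^2\eta^2)/\delta^2\big)^{K/2}\le2^{-K}.$$

Apply this first to $W=\sum_{C'}P(C,C')\mathbf 1[\chi(C')=\gamma]$, whose mean is $1/M$. Then fix $\chi$ and apply it to $q(C,\gamma)$, written as a sum over blocks. When $\gamma\ne\chi(C)$, its mean is $\theta W$ by (5). Outside an event of probability $2^{n+1}M2^{-K}$, we obtain for all relevant $C,\gamma$
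$$q(C,\gamma)\ge\theta(1/M-\delta)-\delta\ge(1-1/L)\theta/M.$$

(b) Fix $k,C_0,C_L$ and write $X=X_k(C_0,C_L)$. Expanding $P_\omega$ expresses $X$ as a sum over *routes* $(B_1,C_1,\dots,B_L,C_L)$. A route contributes $\prod_i(M/\theta)A(C_{i-1},B_i)$ if it *occurs*, meaning that $\omega(B_i)\in C_i$ and $\chi(C_i)=(k,i)$ for all $i$. On a route that can occur, $C_1,\dots,C_L$ are distinct, and hence so are the $B_i$.

Each term of $X^K$ involves at most $KL$ values of $\chi$ and at most $KL$ values of $\omega$. To compute $\mathbb EX^K$, we may thus assume full independence.

Condition on the occurrence of fewer than $K$ given routes. This fixes $[\omega(B)]$ for $B$ in a set $\mathcal B$, and $\chi(C)$ for $C$ in a set $\mathcal U$, with $|\mathcal B|,|\mathcal U|\le KL$. The values at all other blocks and cycles remain independent and uniform. For light $C$, put
$$\Delta(C,C')=M\,P(C,C')\mathbf 1[C'\in\mathcal U]+2M\sum_{B\in\mathcal B}A(C,B)\mathbf 1[\omega(B)\in C'],$$
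and let the other rows of $\Delta$ be zero.

The conditional expected contribution of a route factors over its steps. Consider a step from $C$ to $C'\ne C$, and sum over its block. By (5), the blocks outside $\mathcal B$ contribute at most $P(C,C')$ if $C'\notin\mathcal U$, and at most $MP(C,C')$ otherwise. The blocks in $\mathcal B$ contribute at most the second term of $\Delta$. So the conditional expectation of $X$ is at most $(P+\Delta)^L(C_0,C_L)$.

The row sums of $\Delta$ are at most $3MKL\eta\le1/(2L)$. By Lemma 7(b), the row sums of $P^j\Delta$ are at most $6MKL/t$ when $j\ge n^2$. Expand $(P+\Delta)^L$ into words. At most $L^r$ words contain exactly $r$ letters $\Delta$. Their entries are bounded as follows.

* If $r=0$, the bound is $2/t$.
* If $1\le r\le n$, the word has a run of at least $n^2$ letters $P$. This run either ends the word or is followed by $\Delta$. In both cases the entries are at most $(2L)^{-r}\cdot12MKL^2/t$.
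* If $r>n$, the bound is $(2L)^{-r}$.

The total is at most
$$2/t+12MKL^2/t+2^{-n}\le\Lambda/(2t).$$
Conditioning successively gives $\mathbb EX^K\le(\Lambda/(2t))^K$, so $\Pr[X>\Lambda/t]\le2^{-K}$. A union bound over at most $(n+1)4^n$ triples finishes the proof. ∎

Fix $\chi$ and $\omega$ satisfying Lemma 8.

### 4.4 Pointers with few loops

For each $k=0,\dots,n$, independently, make the following two independent choices.

**Trial pointers.** Each nonzero cycle $C$ of colour $(k,i)$, where $0\le i<L$, receives $J=4MK$ uniform samples $b=\alpha^jC^\circ$. The exponents are $JKL$-wise independent. Let $\sigma_k(C)$ be the first sample for which $[\omega(B(b))]$ has colour $(k,i+1)$. If there is none, we say that the trial *fails*, and put $\sigma_k(C)=C^\circ$.

**Marks.** Choose a set $S_k$ of cycles. Each cycle belongs to $S_k$ with probability $2^{-k}$, and these events are $2K$-wise independent. In particular, $S_0$ contains every cycle.

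For a cycle of colour $(k,i)\ne*$, put $\sigma_*(C)=\sigma_k(C)$. For a cycle of colour $*$, put $\sigma_*(C)=\sigma_k(C)$ with the largest $k$ such that $C\in S_k$. A small circuit computes $\sigma_*$. It does not need to know which cycles are light.

**Lemma 9.** With probability at least $0.8$, the map $N$ has at most $8/\eta^2+640n(n+1)\Lambda$ loops.

*Proof.* By Lemma 8(a), a trial at a light cycle fails with probability at most $(1-1/(4M))^J\le\exp(-K)$.

Let $V$ be the set of light cycles of colour $*$, so $|V|\le t$. The *$k$-path* from $C\in V$ consists of $L$ steps of the map $C\mapsto[\omega(B(\sigma_k(C)))]$. We regard it as undefined if it meets a heavy cycle or uses a failed trial. Otherwise it ends in $V$.

Define partial maps $\varphi_k$ on $V$, starting with the empty map $\varphi_{-1}$. If $C\in S_k$, let $\varphi_k(C)$ be the end of the $k$-path from $C$. Otherwise let $\varphi_k(C)=\varphi_{k-1}(C)$. When no trial at a light cycle fails, every loop of $N$ either contains a heavy cycle or corresponds to a loop of $\varphi_n$. Loops are disjoint, so at most $8/\eta^2$ are of the first kind.

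*Step 1: the distribution of a $k$-path.* For light $C$ of colour $(k,i)$, let $Q_k(C,C')$ be the probability that its trial succeeds and leads to $C'$. With $\gamma=(k,i+1)$,
$$Q_k(C,C')\le P_\omega(C,C')\,\mathbf 1[\chi(C')=\gamma]\,/\,q(C,\gamma).$$
For $C,C'\in V$, let $\Pi_k(C,C')$ be the sum of the products of $Q_k$ along all $L$-step paths from $C$ to $C'$ through light cycles. The row sums of $\Pi_k$ are at most $1$. By Lemma 8,
$$\Pi_k(C,C')\le(1-1/L)^{-L}X_k(C,C')\le4\Lambda/t.$$
Consequently, every nonnegative $V\times V$ matrix $W$ with row sums at most $1$ satisfies
$$\operatorname{tr}(\Pi_kW)\le4\Lambda. \tag{6}$$

*Step 2: the marks.* Write $\varepsilon=2^{-k}$. For $s\le8n/\varepsilon$,
$$\binom sK\varepsilon^K\le(24n/K)^K\le4^{-K}. \tag{7}$$
Let $U,U'$ be disjoint sets with $|U|\le K$ and $s=|U'|\le8n/\varepsilon$. We claim that
$$\Pr[U\subseteq S_k,\ U'\cap S_k=\varnothing]\le2\varepsilon^{|U|}(1-\varepsilon)^s. \tag{8}$$
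This is trivial for $k=0$, with $0^0=1$. For $k\geq1$, truncate inclusion–exclusion at the even order $K$. The Bonferroni inequalities bound the probability by
$$\varepsilon^{|U|}\Big((1-\varepsilon)^s+\binom sK\varepsilon^K\Big).$$
Now use (7) and $(1-\varepsilon)^s\ge4^{-\varepsilon s}\ge4^{-8n}$.

*Step 3: few new short loops.* Call a loop of $\varphi_k$ *short* if its length is less than $8n2^k$, and *new* if it meets $S_k$. Condition on all stages before $k$, and let $\Phi$ be the $0$–$1$ matrix of $\varphi_{k-1}$.

The $k$-paths used by one loop of $\varphi_k$ have disjoint interiors. Indeed, two paths that meet do so at the same colour and then have the same endpoint, whereas $\varphi_k$ is injective on a loop. Any $K$ of these paths therefore use the trials of at most $KL$ distinct cycles, and these trials are independent.

Consider new short loops of length $r$ with at most $K$ marked vertices. Start each at a marked vertex. Sum over its vertices, its set of marked positions, and its $k$-paths. Apply (8), and then drop all distinctness conditions. The expected number of such loops is at most
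$$2\operatorname{tr}\Big(\varepsilon\Pi_k\big((1-\varepsilon)\Phi+\varepsilon\Pi_k\big)^{r-1}\Big)\le8\varepsilon\Lambda,$$
by (6). Summing over $r<8n/\varepsilon$ gives at most $64n\Lambda$.

Now suppose that a short loop has more than $K$ marked vertices. Follow it from some starting vertex to its $K$-th marked vertex. Fix the start and the positions of these $K$ marks. The probabilities of all possible such initial segments sum to at most $\varepsilon^K$, since $\Phi$ and $\Pi_k$ have row sums at most $1$. By (7), such a loop exists with probability at most $2^n4^{-K}$.

*Step 4: long loops are hit.* For $k\ge1$, a loop of $\varphi_{k-1}$ that is not short has at least $4n/\varepsilon$ vertices. Apply (8) to exactly that many of them. The loop misses $S_k$ with probability at most $2\exp(-4n)$. There are at most $2^n$ loops to consider.

*Conclusion.* Over all stages, the exceptional events are failed trials at light cycles, short loops with more than $K$ marks, and missed long loops. Their total probability is at most
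$$(n+1)2^n\big(\exp(-K)+4^{-K}+2\exp(-4n)\big)<0.1.$$
By Markov's inequality, with probability at least $0.8$ none of them occurs and at most $640n(n+1)\Lambda$ new short loops arise in total.

In that event, a loop of $\varphi_k$ that is not new is a loop of $\varphi_{k-1}$ missing $S_k$, so it was already short at stage $k-1$. By induction, every short loop was a new short loop at some stage. Every loop of $\varphi_n$ is short, since $|V|<2^n$. This proves the lemma. ∎

Lemma 9 and the repair in Section 4.1 prove Proposition 5. ∎

## 5. Construction, typical polynomials, and uniform sampling

### The algorithm of Theorem 2

Factor $f$ in polynomial time. The given integer factorizations let us compute orders, cycle lengths and primitive elements in expected polynomial time. The subfield isomorphisms in Lemma 4 come from root finding. The exponents $d_{ij}$ come from [11].

For a prime $\ell$ in Case A, either build the table, or choose the coins at random and check the resulting circuit on all $\ell$ inputs. Thus $\kappa$ is constructed in expected time $w(f)n^{O(\log n)}$. Note that $w(f)\le t(f)$.

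In Lemma 6, the path comes from (1). We find $k$ and decide between the two cases by comparing the cycles $\bar D_i$ with one another, and $|D_i|$ with $|\bar D_i|$. The remaining constants come from the operations of Section 2.

In Proposition 5, the case $e\le2/\eta$ is explicit. Otherwise, sample the random functions. Evaluate $N$ on all $t$ nonzero cycles, represented by the first $t$ powers of a primitive element, and find its loops. If the bound of Lemma 9 fails, start again. Each attempt succeeds with probability at least $0.72$. Then build the repair table using (4).

The output is always correct, and the total expected time is $t(f)n^{O(\log n)}$.

### The proportions in Theorems 1 and 2

Choose $f$ uniformly among the $2^{n-1}$ admissible polynomials. A given irreducible polynomial of degree $m$ divides $f$ with probability at most $2^{1-m}$. If $q\mid2^m-1$, at most $2^m/(mq)$ irreducible polynomials of degree $m$ have index divisible by $q$, because their roots are $q$-th powers. So the expected number of such factors of $f$ is at most $2/(mq)$.

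The number $2^m-1$ has at most $m$ prime factors. Summing over $m\le n$ and over its prime factors $q>n^2$ gives $\Pr[w(f)>n^2]\le2/n$. This completes the proof of Theorem 1.

Let $o(\ell)$ be the order of $2$ modulo an odd prime $\ell$. Summing instead over prime powers $q=\ell^j$, with weight $\ln\ell$, gives
$$\mathbb E\ln t(f)\le2(1+\ln n)\sum_{\ell}\frac{\ln\ell}{(\ell-1)\,o(\ell)}.$$
The series converges, by the classical argument for Romanoff's series. At most $y^2$ primes have $o(\ell)\le y$, so by Mertens' estimate they contribute $O(\log y)$ to $\sum\ln\ell/(\ell-1)$. Now sum over dyadic ranges of $o(\ell)$.

Markov's inequality gives $\Pr[t(f)>n^{\ln n}]=O(1/\log n)$. This completes the proof of Theorem 2. ∎

### Proof of Theorem 3

Wilson's algorithm [16] returns an exactly uniform spanning tree of a connected multigraph. If its root is drawn from the stationary distribution, its expected number of random-walk steps is twice the mean hitting time. By the eigentime identity [1, Ch. 3], this equals $2\sum(1-\lambda)^{-1}$, summed over the eigenvalues $\lambda\ne1$ of the walk.

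A step on $G(f)$ chooses a uniform state of the current cycle and moves to the cycle of its conjugate. A conjugate pair inside one cycle acts as a self-loop and does not affect the spanning trees. The cycle of a uniform state has the stationary distribution.

This walk is the projection of the walk $a\mapsto a+h$ on $R_f$, with $h\in H$ uniform. Its nontrivial eigenvalues are therefore among the averages of $(-1)^{y(x^j)}$ over $j$, where $y$ is a nonzero linear form on $R_f$. Any $n$ consecutive powers of $x$ form a basis, so $y(x^j)$ has no $n$ consecutive zeros. Hence $\lambda\le1-2/n$, and the expected number of steps is at most $n\psi$.

Each step identifies its cycle with one call to $\kappa$. Since $w(f)\le t(f)\le\psi$, constructing $\kappa$ also fits within the stated time. ∎
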